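\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\boreg}{\text{\rm bo-reg}}
\newcommand{\blreg}{\text{\rm bl-reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Hopf map and the Bloch invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32; Secondary 19D55, 55P45}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Matthey, Pitsch and
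Scherer that the Bloch invariant of a closed hyperbolic
Spin $3$-manifold has a canonical lift to $K_3(\C)$. The lift is
constructed from the Hurewicz theorem and the fact that the Hopf map
commutes with complex conjugation. A Dehn filling argument gives the
two lifts of the non-compact case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a connected oriented hyperbolic $3$-manifold of finite
volume. By Mostow--Prasad rigidity, its volume $\vol(M)$ and its
Chern--Simons invariant $\CS(M)$ are invariants of the homotopy type
and the orientation, so one expects to find them in the homology of
linear groups and in algebraic $K$-theory. Goncharov \cite{Go}
recovered the volume from a rational $K$-theory class. Neumann and
Yang \cite{NY} recovered the volume, and $\CS(M)$ modulo $\pi^2\Q$,
from a class $\beta(M)$ in the Bloch group $\mathcal B(\C)$, which
was studied further in \cite{CJ}. Matthey, Pitsch and Scherer
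\cite{MPS} then lifted $\beta(M)$ to the integral group $K_3(\C)$.

Write $\boreg\colon K_3(\C)\to\R$ for the Borel regulator, and
\[
\mu\colon K_3(\C)\xrightarrow{\ \bw\ }\mathcal B(\C)
\xrightarrow{\ \blreg\ }\C/\Q
\]
for the Bloch--Wigner map followed by the Bloch regulator. Stable
parallelizations are understood to respect the orientation. The main
theorem of \cite{MPS} is the following.

\medskip
\noindent{\bf Theorem A.}
{\it If $M$ is closed, every stable parallelization of $M$ determines
a canonical class $\gamma(M)\in K_3(\C)$, which depends only on the
underlying Spin-structure. It satisfies $\bw(\gamma(M))=\beta(M)$
and
\[
\boreg(\gamma(M))=\frac{\vol(M)}{2\pi^2},\qquad
\mu(\gamma(M))\equiv\frac{-\CS(M)+i\vol(M)}{2\pi^2}\pmod{\Q}.
\]}

The proof in \cite{MPS} uses orientations in stable homotopy,
$S$-duality and the $K$-theory spectrum. A shorter route is known:
push the fundamental class into $H_3(SL_2\C)$, as in \cite{Go} and
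\cite[Theorem~9.1]{Z2}, and apply a theorem comparing $K_3$ with
homology. The closest earlier results are those of Suslin
\cite[Corollary~5.2]{Su} and Sah \cite[Proposition~2.5]{Sa}; see also
\cite{MMO}. The Hurewicz map $K_3(F)\to H_3(SL(F))$ of a field $F$ is
onto, and its kernel is $\{-1\}\cdot K_2(F)$, which vanishes for
$F=\C$. On this route the comparison theorem carries the difficulty.
The proofs of it known to us begin by describing the kernel, by means
of Whitehead's exact sequence \cite{Wh} or of a spectral sequence.

We take the second route, but we neither quote the comparison theorem
nor describe the kernel. Complex conjugation has degree $-1$ on $S^2$
and degree $+1$ on $S^3$. Together with the existence of square roots
in $\C$, this shows in one line that every element of $K_2(\C)$
extends over $\CP^2$. Since $\pi_3$ and $H_3$ of $\CP^2$ both vanish,
the Hurewicz theorem finishes the argument. The proof of Theorem~A
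thus needs no stable homotopy, no spectral sequence, no Whitehead
products or quadratic functor, and no products in higher $K$-theory.
The isomorphism itself is due to Suslin and Sah, and the role of the
Hopf map goes back to Whitehead; our contribution is this direct
proof. As in \cite{MPS}, the values of the regulators on $\beta(M)$
are taken from the literature.

The method also gives the non-compact theorem stated in \cite{MPS}.

\medskip
\noindent{\bf Theorem B.}
{\it If $M$ is not compact, every stable parallelization of $M$
determines a canonical pair of distinct classes
$\gamma(M)^\pm\in K_3(\C)$, which depends only on the underlying
Spin-structure. Both classes lift $\beta(M)$ and satisfy the two
formulas of Theorem~A.}
\medskip

Here we fill in the cusps and use the fundamental class of the
resulting closed manifold. Zickert \cite{Z1} obtained a fundamental
class in $H_3(SL_2\C)$, up to $2$-torsion, by way of the extended
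Bloch group. Related constructions for cusps appear in \cite{Go} and
\cite{Ku}.

Section~\ref{sec hopf} contains the homotopy theory, and
Section~\ref{sec bloch} recalls the regulators. Theorem~A is deduced
in Section~\ref{sec compact} and Theorem~B in
Section~\ref{sec noncompact}. Homology has integer coefficients, and
groups are discrete unless we say otherwise.

\section{The Hopf map and the Hurewicz homomorphism}
\label{sec hopf}

Let $X$ be a simply connected CW complex which is an $H$-space. We
choose the multiplication so that the base point is a strict unit
\cite[Section~3.C]{Ha}. The pointwise product $u\cdot v$ of two
pointed maps $S^2\to X$ then represents $[u]+[v]$ in $\pi_2X$.

\subsection{Extending spheres}
The Hopf map $\eta\colon S^3\to\CP^1=S^2$, $\eta(z,w)=[z:w]$, is the
attaching map of the top cell of $\CP^2$. We take $(1,0)$ and $[1:0]$
as base points.

\begin{lemma}\label{extend}
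For every pointed map $b\colon\CP^1\to X$, the map $b\cdot b$ extends
over $\CP^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ denote complex conjugation, so that
$\eta\sigma=\sigma\eta$. On $S^3$ it is a rotation fixing the base
point, hence pointed homotopic to the identity. On $\CP^1$ it is a
reflection, hence $b\cdot b\sigma$ represents $[b]-[b]=0$. Therefore
\[
(b\cdot b)\eta=b\eta\cdot b\eta\simeq b\eta\cdot b\eta\sigma
=(b\cdot b\sigma)\eta\simeq *.\qedhere
\]
\end{proof}

\begin{proposition}\label{hurewicz}
If $\pi_2X=2\pi_2X$, the Hurewicz homomorphism
$h\colon\pi_3X\to H_3X$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{extend}, each $\alpha\in\pi_2X$ is represented by the
restriction of a pointed map $g_\alpha\colon\CP^2\to X$. Take one
copy of $\CP^2$ for each $\alpha$, and let $W$ be their weak product,
that is, the union of the finite products. Order the indices and
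multiply the $g_\alpha$ from left to right. Since the unit is strict,
this defines a map $W\to X$. It is onto on $\pi_2$, and we replace it
by an inclusion.

The complex $W$ has only even-dimensional cells, so $\pi_1W=0$ and
$H_3W=0$. Moreover $\pi_3W=0$, because $\pi_3\CP^2\cong\pi_3S^5=0$.
The Hurewicz maps thus form a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> \pi_3X @>>> \pi_3(X,W) @>>> \pi_2W\\
@. @VhVV @VVV @VVV\\
0 @>>> H_3X @>>> H_3(X,W) @>>> H_2W.
\end{CD}
\]
The space $W$ is simply connected and the pair $(X,W)$ is
$2$-connected. By the Hurewicz theorem \cite[Theorem~4.37]{Ha} the
two vertical maps on the right are isomorphisms, and hence so is $h$.
\end{proof}

\subsection{The case of $K_3(\C)$}
We use two basic facts of $K$-theory. First, $X=BSL(\C)^+$ is a
simply connected $H$-space under block sum, with
$H_*X=H_*(SL(\C))$ and $\pi_nX=K_n(\C)$ for $n\geq2$; see \cite{Lo}
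or \cite[Section~IV.1]{We}. Second, $K_2$ of a field is generated by
the bimultiplicative symbols $\{a,b\}$ \cite[\S\S8--9]{Mi}. Since
$\{a,b\}=2\{\sqrt a,b\}$, Proposition~\ref{hurewicz} applies.

\begin{corollary}\label{K3}
The map $h\colon K_3(\C)\to H_3(SL(\C))$ is an isomorphism. \qed
\end{corollary}

Put $G=SL_2\C$, let $\iota\colon G\to SL(\C)$ be the inclusion, and
define
\[
\lambda=h^{-1}\iota_*\colon H_3(BG)\longrightarrow K_3(\C).
\]

\section{The Bloch invariant and the regulators}
\label{sec bloch}

\subsection{Spin-structures}
Write $M=\Gamma\backslash\mathcal H^3$. The oriented frame bundle of
$\mathcal H^3$ is the Lie group $PSL_2\C$, and its Spin-structure is
the double cover $SL_2\C$. An isometry lifts to this cover in exactly
two ways, namely by the two matrices representing it. A Spin-structure
on $M$ is therefore the same as a lift $\rho\colon\Gamma\to G$ of the
holonomy; compare \cite[Proposition~2.1]{MP}. From now on we fix the
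Spin-structure underlying the given stable parallelization, and make
no other use of the parallelization.

Let $N=M$ if $M$ is closed. Otherwise let $N$ be the compact manifold
obtained by removing open cusp neighbourhoods, whose boundary consists
of tori. Let $P\subset G$ be the upper triangular subgroup, so that
$G/P=\CP^1$. The group of each boundary torus is parabolic and fixes
exactly one point of $\CP^1$. Hence the flat $G$-bundle defined by
$\rho$ has a canonical reduction to $P$ over $\partial N$. These data
are classified by a map
\[
f\colon(N,\partial N)\longrightarrow(BG,BP),
\]
unique up to homotopy of pairs.

\subsection{The regulators}\label{subsec reg}
Let $j\colon H_3(BG)\to H_3(BG,BP)$ be the natural map. Taking
cross-ratios of quadruples of points of $\CP^1$ defines a homomorphism
$\kappa\colon H_3(BG,BP)\to\mathcal P(\C)$ to the pre-Bloch group;
see \cite{DS} and \cite[Sections~3--4]{NY}. We follow the sign
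conventions of \cite{NY}. We need the following three facts, on which
the proof in \cite{MPS} also rests. None of them produces a class in
$K$-theory.

\begin{enumerate}
\item By construction, $\bw=\psi h$, where Suslin's homomorphism
$\psi\colon H_3(SL(\C))\to\mathcal B(\C)$ extends the cross-ratio
map: $\psi\iota_*=\kappa j$. See \cite{Su} or
\cite[Section~VI.5]{We}.

\item The Bloch invariant is $\beta(M)=\kappa(f_*[N,\partial N])$
\cite[Proposition~4.3 and Remark~4.4]{NY}. It lies in
$\mathcal B(\C)$, and by \cite[Theorem~1.3]{NY}
\[
\blreg(\beta(M))\equiv\frac{-\CS(M)+i\vol(M)}{2\pi^2}\pmod{\Q}.
\]

\item The Borel regulator is a non-zero constant multiple of
$\operatorname{Im}\mu$, both being given by the Bloch--Wigner
dilogarithm \cite{Bl,Du}. The normalization in Theorem~A is
$\boreg=\operatorname{Im}\mu$.
\end{enumerate}

\begin{lemma}\label{criterion}
If $c\in H_3(BG)$ satisfies $j(c)=f_*[N,\partial N]$, then
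$\lambda(c)$ lifts $\beta(M)$ and satisfies the two formulas of
Theorem~A.
\end{lemma}

\begin{proof}
By (1) and (2),
$\bw(\lambda(c))=\psi\iota_*(c)=\kappa j(c)=\beta(M)$. The formula
for $\mu$ follows from (2), and its imaginary part is the formula for
$\boreg$ by (3).
\end{proof}

\section{The lift in the compact case}
\label{sec compact}

\begin{definition}
For $M$ closed, set $\gamma(M)=\lambda(f_*[M])$. Equivalently,
$\gamma(M)$ is the unique element of $K_3(\C)$ whose Hurewicz image
is $\iota_*f_*[M]$.
\end{definition}

\begin{proof}[Proof of Theorem A]
The homotopy class of $f$, and hence $\gamma(M)$, is determined by
the Spin-structure. Now apply Lemma~\ref{criterion} to $c=f_*[M]$.
\end{proof}

\begin{remark}
This is the class of \cite{MPS}. That class is obtained by pushing a
stable homotopy lift of $[M]$ into $\pi_3^S(BSL(\C)^+)$ and inverting
the stabilization map. The Hurewicz homomorphism commutes with
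stabilization, so its Hurewicz image is also $\iota_*f_*[M]$, and the
two classes agree by Corollary~\ref{K3}.
\end{remark}

\section{The two lifts in the non-compact case}
\label{sec noncompact}

\subsection{A target in which the cusps can be filled}
Let $D\subset P$ be the diagonal subgroup and $p\colon P\to D$ the
projection. Glue $BG$ to $BD$ along $Bp\colon BP\to BD$, and call the
result $Y$. It comes with a map $q\colon(BG,BP)\to(Y,BD)$. The next
lemma rests on a classical argument \cite{DS}, which we include.

\begin{lemma}\label{Y}
The map $q$ induces isomorphisms $H_*(BG,BP)\cong H_*(Y,BD)$ and
$H_*(BG)\cong H_*(Y)$.
\end{lemma}

\begin{proof}
The first holds because the two pairs have the same relative cells.
By the five lemma, it remains to see that $p$ is a homology
isomorphism. Its kernel is $U\cong\C$. For $k\geq1$ the element
$\operatorname{diag}(2,1/2)$ acts on the rational vector space
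$H_k(U)=\Lambda^k_\Z\C$ as multiplication by $4^k$. Being central in
$D$, it acts trivially on $H_*(D;H_k(U))$. On these groups $4^k-1$ is
thus both zero and invertible, so they vanish. The Hochschild--Serre
spectral sequence gives $H_*(P)\cong H_*(D)$.
\end{proof}

\subsection{Filling the cusps}
Let $T$ be a component of $\partial N$. Its group is parabolic, so
the map $qf\colon T\to BD$ sends $\pi_1T=\Z^2$ into
$\{\pm1\}\subset D$. One of the primitive classes $(1,0)$, $(0,1)$,
$(1,1)$ therefore lies in the kernel. Attach to $T$ a solid torus
$V$ whose meridian lies in the kernel. Since $BD$ is aspherical,
$qf|_T$ extends to a map $V\to BD$. Doing this at every cusp gives a
closed oriented manifold $\widehat N$ and a map
$\widehat f\colon\widehat N\to Y$. Put
\[
c=q_*^{-1}\widehat f_*[\widehat N]\in H_3(BG).
\]
Let $\tau\in H_3(BG)$ be the image of the generator of
$H_3(B\{\pm1\})=\Z/2$.

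\begin{proposition}\label{pair}
The pair $\{c,c+\tau\}$ depends only on the Spin-structure, and
$j(c)=j(c+\tau)=f_*[N,\partial N]$.
\end{proposition}

\begin{proof}
A homotopy of $f$ through maps of pairs gives a homotopy of $qf$,
which extends over the solid tori with values in $BD$. It does not
change $c$. Suppose next that $V\to BD$ is replaced by another filling
$V'\to BD$ of $T$. Then $\widehat f_*[\widehat N]$ changes by the
class of the closed manifold $L=V'\cup_T(-V)\to BD$. Since
$\pi_1T\to\pi_1L$ is onto, this map factors up to homotopy through
$B\{\pm1\}$. As $p$ is the identity on $\{\pm1\}$, the class $c$
changes by $0$ or by $\tau$.

The solid tori are mapped into $BD$, so the image of
$\widehat f_*[\widehat N]$ in $H_3(Y,BD)$ is $q_*f_*[N,\partial N]$.
By Lemma~\ref{Y}, $j(c)=f_*[N,\partial N]$. Finally $j(\tau)=0$,
because $\{\pm1\}\subset P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
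Let $\gamma(M)^\pm$ be the two classes $\lambda(c)$ and
$\lambda(c+\tau)$. In view of Proposition~\ref{pair} and
Lemma~\ref{criterion}, we only have to check that they are distinct,
that is, $\iota_*\tau\neq0$.

The second Chern class of the universal flat bundle on $BSL(\C)$
vanishes on integral cycles, by Chern--Weil theory
\cite[Appendix~C]{MS}. It therefore lies in the subgroup
$\operatorname{Ext}(H_3(SL(\C)),\Z)$ of $H^4(BSL(\C);\Z)$. On
$B\{\pm1\}$ the bundle is stably $\ell\oplus\ell$, where $\ell$ is
the sign character, and
$c_2(\ell\oplus\ell)=c_1(\ell)^2$ generates
$H^4(B\{\pm1\};\Z)=\Z/2$. By naturality of the universal coefficient
sequence, the map $H_3(B\{\pm1\})\to H_3(SL(\C))$ is not zero.
\end{proof}

\begin{remark}
In \cite{MPS} the two lifts are selected by requiring them to lie in
the $(-1)$-eigenspace of complex conjugation. We do not impose this
condition, and we do not claim that our pair satisfies it. Since $\mu$
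commutes with conjugation, it would force $\CS(M)\in\pi^2\Q$, which is
not expected in general \cite[Section~1]{NY}.
\end{remark}

\end{document}
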